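\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Double EPW cubes, twisted cubics and quadrics of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feyzbakhsh, Guo, Liu and Zhang used Bridgeland stability and period maps to prove that the double EPW cube of a general Gushel--Mukai fourfold $X$ is the maximal rationally connected quotient of the Hilbert scheme of twisted cubics on $X$. We give a short proof by projective geometry. A general point of the double EPW cube is a quadric of rank four in a $\PP^5$ together with one of its two pencils of $3$-spaces, and these $3$-spaces are the spans of twisted cubics. The argument also shows that the Hilbert scheme is smooth and irreducible.
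\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Few locally complete families of polarized hyperk\"ahler manifolds can be written down explicitly. Several of them come from rational curves on a general cubic fourfold or Gushel--Mukai (GM) fourfold, as the maximal rationally connected (MRC) quotient of the space of curves:
\begin{enumerate}
\item lines on a cubic fourfold give the fourfolds of \cite{BD85},
\item twisted cubics on a cubic fourfold give the eightfolds of \cite{LLSvS17}, and
\item conics on a GM fourfold give the double EPW sextics of \cite{OG06}, by \cite{IM11}.
\end{enumerate}
A general GM fourfold $X$ also determines a hyperk\"ahler sixfold $\wt{C}_X$, the double EPW cube of \cite{IKKR19}. Iliev and Manivel conjectured that it arises in the same way from twisted cubics on $X$, and Feyzbakhsh, Guo, Liu and Zhang proved this in \cite[Theorem 1.1]{FGLZ25}. We give an elementary proof of their theorem, in the following form.

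\begin{theorem}[Theorem \ref{thm-main}]\label{thm-intro}
Let $X$ be a general GM fourfold. Then $\Hilb^{3t+1}_X$ is a smooth irreducible sevenfold, and its MRC quotient is the double EPW cube $\wt{C}_X$. The general fiber of the quotient map is $\PP^1$.
\end{theorem}

\subsection*{Twisted cubics and quadrics of rank four}

The quadrics containing $X\subset\PP^8$ form a $6$-dimensional vector space $V_6$, and the Pl\"ucker quadrics form a hyperplane $V_5\subset V_6$. The sixfold $\wt{C}_X$ is a double cover of a subvariety $Z^2\subset\Gr(3,V_6)$.

A twisted cubic $C$ lies on a net of quadrics in its span $\langle C\rangle\cong\PP^3$. For a general $C\subset X$, the members of $V_6$ that contain $\langle C\rangle$ therefore form a $3$-dimensional subspace $U$. The pencil $U\cap V_5$ determines a $\PP^5$ containing $\langle C\rangle$, on which $U$ cuts out a single quadric. This quadric contains a $\PP^3$, so it has rank at most four. By linear algebra, this rank condition is exactly the condition $U\in Z^2$.

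The two rulings of the quadric define a double cover of an open subset of $Z^2$. The cover is connected, because the rulings come together where the rank drops to three. Since $\wt{C}_X$ is simply connected, this identifies the cover with an open subset of $\wt{C}_X$. The rulings are the fibers in Theorem \ref{thm-intro}. Singular and special cubics need no case analysis, since a single orbit of cubics on $\Gr(2,5)$ is dense among the cubics that can occur.

\subsection*{Related work}

The proof in \cite{FGLZ25} divides cubics into three types, projects their ideal sheaves to the Kuznetsov component of $X$, and proves stability for two of the types. This gives a rational map to one of the Bridgeland moduli spaces of \cite{PPZ22}, which is compared with $\wt{C}_X$ through the period computation of \cite{KKM22}. That map is studied further in \cite{LB26}. We use none of these results. The possibility of a classical construction was raised in the introduction of \cite{FGLZ25}. The other theorems of that paper, on Bridgeland moduli spaces and Lagrangian covering families, are not treated here.

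The closest precedent for our argument is \cite[Section 1.2]{IKKR17}. There Iliev, Kapustka, Kapustka and Ranestad study a single quadric section of $\PP^1\times\PP^2\subset\PP^5$. They compare Lagrangian and symmetric degeneracy loci, and match $16$ quadrics of rank four with $16$ pairs of pencils of twisted cubics. Our construction can be seen as theirs with $U\cap V_5$ allowed to vary. The same surfaces and pencils occur in \cite[Section 3.4]{FGLZ25}, which also contains a version of Lemma \ref{lem-net}.

The subspace $U\cap V_5$ is the \emph{axis} of the cubic, used by Chung, Hong and Lee \cite{CHL18} to parameterize cubics on $\Gr(2,5)$ birationally. The idea of sending a subscheme to the quadrics containing its span is taken from \cite{IM11,IKKR19}. Lemma \ref{lem-corank}(1) is an instance of isotropic reduction, and the general relation between rulings of quadrics and double covers of Lagrangian degeneracy loci is due to Debarre and Kuznetsov \cite{DK20}.

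Beyond standard algebraic geometry, our proof uses only the construction of $\wt{C}_X$ and the classical description of twisted cubics in $\PP^3$.

\subsection*{Plan of the paper}

Section \ref{sec-prelim} recalls GM fourfolds and double EPW cubes. Section \ref{sec-cubics} describes twisted cubics on $\Gr(2,5)$. In Section \ref{sec-cube} we construct a $\PP^1$-fibration over an open subset of $\wt{C}_X$ and show that it is birational to the Hilbert scheme.

\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item We work over $\CC$. The word \emph{general} refers to a dense Zariski open set.
\item $\PP(V)$ is the space of lines in $V$, and $\langle C\rangle$ is the linear span of a subscheme $C$.
\item Quadratic forms are identified with symmetric bilinear forms.
\item $\Hilb^{3t+1}_X$ is the full Hilbert scheme of closed subschemes of $X$ with Hilbert polynomial $3t+1$.
\item A \emph{plane cubic} is any effective divisor of degree $3$ in a plane.
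\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Gushel--Mukai fourfolds}

Fix a $5$-dimensional vector space $V_5$ and an isomorphism $\wedge^5V_5\cong\CC$. The wedge product then identifies $\wedge^3V_5$ with $(\wedge^2V_5)^\vee$. Put
\[G:=\Gr(2,V_5)\subset\PP(\wedge^2V_5),\qquad S:=(\wedge^2V_5)^\vee\oplus\Sym^2(\wedge^2V_5)^\vee .\]
For $s=(\omega,q)\in S$, let $X_s:=G\cap\{\omega=q=0\}$ and let $W\subset\wedge^2V_5$ be the kernel of $\omega$. A general GM fourfold is $X=X_s$ for a general $s\in S$. For such $s$, the skew form $\omega$ on $V_5$ has rank $4$.

Let $V_6:=V_5\oplus\CC v_0$. To $v=u+cv_0$, with $u\in V_5$, we attach the quadratic form
\[q_v(w,w'):=u\wedge w\wedge w'+c\,q(w,w')\]
on $\wedge^2V_5$. The forms $q_u$ with $u\in V_5$ are the Pl\"ucker equations of $G$, and the forms $q_v$ with $v\in V_6$ cut out $X_s$ in $\PP(W)$.

For $\omega\neq0$, the Lagrangian subspace of $\wedge^3V_6=(v_0\wedge\wedge^2V_5)\oplus\wedge^3V_5$ associated with $X_s$ in \cite[Section 3]{DK18} is
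\begin{equation}\label{eq-A}
A=\{\,v\wedge w+\eta \;:\; w\in W,\ \eta\in\wedge^3V_5,\ \eta|_W=-q_v(w,\cdot)|_W\,\}.
\end{equation}
Here $v$ is any fixed vector of $v_0+V_5$. The choice does not matter, since replacing $v$ by $v+u$ replaces $\eta$ by $\eta-u\wedge w$ and $q_v$ by $q_v+q_u$. The opposite sign convention changes $A$ only by the automorphism $v_0\mapsto-v_0$ of $V_6$.

Every Lagrangian $A$ with $\dim(A\cap\wedge^3V_5)=1$ is of the form \eqref{eq-A}. Indeed, let $\omega$ span this intersection. The identity
\[(v_0\wedge w+\eta)\wedge(v_0\wedge w'+\eta')=v_0\wedge(\eta'\wedge w-\eta\wedge w')\]
shows that $A$ projects onto $W=\ker\omega$ and that $-\eta\wedge w'$ defines a symmetric form $q(w,w')$ on $W$.

\subsection{Double EPW cubes}

For $U\in\Gr(3,V_6)$, put $T_U:=\wedge^2U\wedge V_6$. A Lagrangian $A\subset\wedge^3V_6$ defines closed subsets
\[Z^k:=\{\,U\in\Gr(3,V_6)\;:\;\dim(A\cap T_U)\geq k\,\},\]
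which we give their reduced structure.

\begin{theorem}[{\cite[Theorem 1.1 and Section 2]{IKKR19}}]\label{thm-ikkr}
For $A$ in a dense open $\mathrm{GL}(V_6)$-invariant set of Lagrangians, the following hold.
\begin{enumerate}
\item $Z^2$ is an irreducible sixfold, its singular locus is the threefold $Z^3$, and $Z^4=\varnothing$.
\item There is a double cover $f\colon\wt{C}_A\to Z^2$, \'etale away from $Z^3$, such that $\wt{C}_A$ is a projective hyperk\"ahler manifold. In particular, $\wt{C}_A$ is simply connected and has trivial canonical bundle.
\end{enumerate}
\end{theorem}

For a general $A$ there is a hyperplane $V_5'\subset V_6$ with $\dim(A\cap\wedge^3V_5')=1$, namely a general point of the dual EPW sextic (see \cite[Appendix B]{DK18}). We can move $V_5'$ to $V_5$ by $\mathrm{GL}(V_6)$. So Theorem \ref{thm-ikkr} applies to the Lagrangian \eqref{eq-A} for some $s$, and hence for general $s$. The \emph{double EPW cube} of a general $X=X_s$ is $\wt{C}_X:=\wt{C}_A$.

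\section{Twisted cubics on the Grassmannian}\label{sec-cubics}

Plane cubics in $\PP^9$ are parameterized by a projective variety. The subschemes containing no plane cubic therefore form an open subscheme
\[\cH\subset\Hilb^{3t+1}_G .\]
In this section we show that $\cH$ contains $\Hilb^{3t+1}_X$ for general $X$, and that it is smooth with a dense $\mathrm{GL}(V_5)$-orbit.

\subsection{Basic properties}

The next two lemmas are well known (compare \cite{PS85} and \cite[Section 3.1]{FGLZ25}). We include their proofs.

\begin{lemma}\label{lem-no-plane}
For a general GM fourfold $X$, we have $\Hilb^{3t+1}_X\subset\cH$.
\end{lemma}

\begin{proof}
Since $X$ is an intersection of quadrics, it can contain a plane cubic only if it contains the plane. The planes in $G$ are the $\PP(V_1\wedge V_4)$ for flags $V_1\subset V_4\subset V_5$ and the $\PP(\wedge^2V_3)$ for $V_3\subset V_5$, where $\dim V_i=i$. These families have dimensions $7$ and $6$, and each plane imposes $3+6=9$ conditions on $s$. So a general $X$ contains no plane.
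\end{proof}

\begin{lemma}\label{lem-acm}
Let $[C]\in\cH$. Then $\langle C\rangle\cong\PP^3$ and $C$ is arithmetically Cohen--Macaulay. For $k\geq0$, we have $H^1(\oh_C(k))=0$, and the map $H^0(\oh_{\PP^9}(k))\to H^0(\oh_C(k))$ is surjective.
\end{lemma}

\begin{proof}
Let $D\subset C$ be obtained by discarding isolated and embedded points. It is a Cohen--Macaulay curve of degree $3$ with $\chi(\oh_D)\leq1$, and equality holds only if $D=C$. By the definition of $\cH$, it lies in no plane.

Two general linear forms $x_0,x_1$ define a finite flat map $\pi\colon D\to\PP^1$ of degree $3$. Splitting off the unit by the trace, we write
\[\pi_*\oh_D=\oh\oplus\oh(a)\oplus\oh(b),\qquad a\leq b,\qquad a+b=\chi(\oh_D)-3\leq-2 .\]
Each linear form on $\PP^9$ gives a map $\oh(-1)\to\pi_*\oh_D$. Since $D$ is embedded in $\PP^9$, the images of these maps generate $\pi_*\oh_D$ as an algebra.

Suppose that $a\leq-2$. Then the images lie in $\oh\oplus\oh(b)$. Hence $b\geq-1$, and the algebra is locally generated by a generator $z$ of $\oh(b)$. By the Cayley--Hamilton theorem, $1,z,z^2$ is a local basis, so multiplication induces an isomorphism $\oh(2b)\cong\oh(a)$. Thus $(a,b)=(-2,-1)$ and $h^0(\oh_D(1))=3$. This puts $D$ in a plane, a contradiction.

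It follows that $a=b=-1$, so $D=C$ and $H^1(\oh_C(k))=0$ for $k\geq0$. The ring $R=\bigoplus_kH^0(\oh_C(k))$ is a free $\CC[x_0,x_1]$-module with generators in degrees $0,1,1$. In particular, it is Cohen--Macaulay and generated by $R_1\cong\CC^4$. As $C$ lies in no plane, the linear forms surject onto $R_1$. So $R$ is the homogeneous coordinate ring of $C$, which gives the remaining assertions.
\end{proof}

\subsection{Standard cubics and their limits}

\begin{definition}
A \emph{standard cubic} is the image of a map
\begin{equation}\label{eq-standard}
\PP^1\to G,\qquad (x:y)\mapsto[(xe_0+ye_1)\wedge(x^2e_2+xye_3+y^2e_4)],
\end{equation}
where $e_0,\dots,e_4$ is a basis of $V_5$. Standard cubics form a single $\mathrm{GL}(V_5)$-orbit $\cH^\circ\subset\cH$.
\end{definition}

\begin{lemma}\label{lem-net}
Let $C$ be a standard cubic, and write $\langle C\rangle=\PP(P)$. Then the map
\[V_5\to H^0(I_{C/\PP(P)}(2))\cong\CC^3,\qquad u\mapsto q_u|_P\]
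is surjective, and its kernel $U_2$ satisfies $P\subset U_2\wedge V_5$. In particular, $C=\PP(P)\cap G$.
\end{lemma}

\begin{proof}
The space $P$ consists of the bivectors $w=e_0\wedge\alpha+e_1\wedge\beta$ with
\[\alpha=z_0e_2+z_1e_3+z_2e_4,\qquad \beta=z_1e_2+z_2e_3+z_3e_4,\]
and $C$ is given by $z_i=x^{3-i}y^i$. We have $w\wedge w=-2e_0\wedge e_1\wedge\alpha\wedge\beta$. So $q_{e_0}$ and $q_{e_1}$ vanish on $P$, while $q_{e_2},q_{e_3},q_{e_4}$ restrict to nonzero multiples of the three $2\times2$ minors of
\[\begin{pmatrix}z_0&z_1&z_2\\ z_1&z_2&z_3\end{pmatrix}.\]
These minors generate the ideal of $C$, and $U_2=\langle e_0,e_1\rangle$.
\end{proof}

We now use a classical fact \cite{Ell75,PS85}: the arithmetically Cohen--Macaulay curves form a smooth open subscheme of $\Hilb^{3t+1}_{\PP^3}$, in which the smooth twisted cubics are dense.

\begin{proposition}\label{prop-orbit}
The scheme $\cH$ is smooth and irreducible of dimension $18$, and $\cH^\circ$ is a dense open subset.
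\end{proposition}

\begin{proof}
Let $[C]\in\cH$, and let $M$ be either $G$ or $\langle C\rangle\cong\PP^3$. The tangent bundle $T_M$ is globally generated and $H^1(\oh_C)=0$, so $H^1(T_M|_C)=0$. This group contains the obstructions to extending the embedding $C\hookrightarrow M$ along infinitesimal deformations of the abstract scheme $C$. Hence, for both choices of $M$, the germ of $\Hilb^{3t+1}_M$ at $[C]$ is smooth over the base of the semiuniversal deformation of $C$.

Take $M=\PP^3$. By Lemma \ref{lem-acm} and the fact just recalled, this base is smooth and its general point corresponds to a smooth curve. Now taking $M=G$, we see that $\cH$ is smooth and that smooth rational curves are dense in it. At such a curve, $N_{C/G}$ has rank $5$, degree $15-2=13$ and no $H^1$. So $\cH$ has pure dimension $18$.

On a smooth cubic $C$, the tautological subbundle of $G$ restricts to $\oh\oplus\oh(-3)$ or to $\oh(-1)\oplus\oh(-2)$. In the first case $C$ lies in $\PP(V_1\wedge V_5)\cong\PP^3$ for a line $V_1\subset V_5$, and such curves form a family of dimension $4+12<18$. In the second case $C$ is parameterized by \eqref{eq-standard} for some vectors $e_0,\dots,e_4$, and a small perturbation makes these vectors a basis. Thus $\cH^\circ$ is dense. Being an orbit of a connected group, it is irreducible and open in its closure.
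\end{proof}

\section{Double EPW cubes and rulings of quadrics}\label{sec-cube}

In this section we describe the loci $Z^k$ by a family of quadrics. We then compare the variety of $3$-spaces in these quadrics first with $\wt{C}_X$ and then with $\Hilb^{3t+1}_X$.

\subsection{A family of quadrics}

For $U\in\Gr(3,V_6)\setminus\Gr(3,V_5)$, choose $v\in U\cap(v_0+V_5)$ and put
\[U_2:=U\cap V_5,\qquad E_U:=U_2\wedge V_5,\qquad W_U:=W\cap E_U,\qquad q_U:=q_v|_{W_U}.\]
The space $E_U$ has dimension $7$. For $u\in U_2$, the form $q_u$ vanishes on $E_U$, because $\wedge^3U_2=0$. Hence $q_U$ does not depend on $v$. If $\omega$ has rank $4$, then $U_2$ is not contained in its radical, so $\omega|_{E_U}\neq0$ and $\dim W_U=6$.

\begin{lemma}\label{lem-corank}
Let $s\in S$ be general.
\begin{enumerate}
\item If $U\not\subset V_5$, then $A\cap T_U\cong\ker q_U$.
\item We have $\dim(Z^2\cap\Gr(3,V_5))\leq3$ and $\dim(Z^3\cap\Gr(3,V_5))\leq2$.
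\end{enumerate}
\end{lemma}

\begin{proof}
Assume at first only that $\omega\neq0$. Let $E\subset\wedge^2V_5$ be a subspace with annihilator $E^\perp\subset\wedge^3V_5$, and let $v\in v_0+V_5$. By \eqref{eq-A}, an element $v\wedge w+\eta$ lies in both $A$ and $(v\wedge E)\oplus E^\perp$ exactly when
\[w\in W\cap E,\qquad \eta|_W=-q_v(w,\cdot)|_W,\qquad \eta|_E=0 .\]
For a given $w$, such an $\eta$ exists if and only if the last two conditions agree on $W\cap E$. We obtain an exact sequence
\begin{equation}\label{eq-reduction}
0\to\CC\omega\cap E^\perp\to A\cap\big((v\wedge E)\oplus E^\perp\big)\to\ker(q_v|_{W\cap E})\to0 .
\end{equation}

(1): Writing $U=U_2\oplus\CC v$, we have
\[T_U=(v\wedge U_2\wedge V_5)\oplus(\wedge^2U_2\wedge V_5)=(v\wedge E_U)\oplus E_U^\perp .\]
Since $\omega\notin E_U^\perp$, the claim follows from \eqref{eq-reduction}.

(2): Fix $U\subset V_5$ and let $s$ vary. With $E:=\wedge^2U$, we have $E^\perp=\wedge^2U\wedge V_5$ and $T_U=(v_0\wedge E)\oplus E^\perp$. We apply \eqref{eq-reduction} in two cases.
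\begin{itemize}
\item If $\omega|_E\neq0$, then $\dim(A\cap T_U)\leq\dim(W\cap E)=2$. Equality means that $q|_{W\cap E}=0$, which is three conditions on $s$.
\item If $\omega|_E=0$, which is three conditions, then $\dim(A\cap T_U)\geq2$ requires the fourth condition $\det(q|_E)=0$.
\end{itemize}
So the conditions $U\in Z^2$ and $U\in Z^3$ have codimension at least $3$ and $4$ in $S$, respectively. As $\dim\Gr(3,V_5)=6$, the claim follows.
\end{proof}

\subsection{The variety of isotropic subspaces}

Let $B$ be the variety of pairs $(U,P)$, where $U\in\Gr(3,V_6)\setminus\Gr(3,V_5)$ and $P\in\Gr(4,E_U)$. It is a Grassmann bundle, smooth and irreducible of dimension $9+12=21$. Define
\[\cF:=\{\,(U,P,s)\in B\times S\;:\;\omega|_P=0\text{ and }q_v|_P=0\text{ for all }v\in U\,\}.\]
Fix $(U,P)$ and a vector $v_0+u\in U$. Since the quadrics from $U_2$ vanish on $E_U$, the conditions on $s$ read
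\[\omega|_P=0,\qquad q|_P=-q_u|_P .\]
These are $4+10=14$ independent affine-linear equations. So $\cF$ is an affine bundle over $B$, and it is smooth and irreducible of dimension $\dim S+7$. Its fiber $F_X$ over a general $s$ parameterizes the pairs $(U,P)$ such that $P\subset W_U$ is a $4$-dimensional isotropic subspace for $q_U$.

\begin{proposition}\label{prop-rulings}
Let $X$ be a general GM fourfold. Then $F_X$ is a smooth irreducible sevenfold. A dense open subset of $F_X$ is a smooth $\PP^1$-fibration over a dense open subset of $\wt{C}_X$, compatibly with the maps to $\Gr(3,V_6)$.
\end{proposition}

\begin{proof}
A quadratic form of corank $k$ on $\CC^6$ has maximal isotropic subspaces of dimension $k+\lfloor(6-k)/2\rfloor$, and they all contain its kernel. So it has no isotropic subspace of dimension $4$ if $k\leq1$. If $k=2$, these subspaces correspond to the lines on a smooth quadric surface, and they form two disjoint copies of $\PP^1$. If $k=3$, they correspond to the points of a smooth conic.

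Put $Z':=Z^2\setminus\Gr(3,V_5)$, which is an irreducible sixfold by Theorem \ref{thm-ikkr} and Lemma \ref{lem-corank}(2). Since $Z^4=\varnothing$, Lemma \ref{lem-corank}(1) shows that $(U,P)\mapsto U$ is a proper surjective map
\[p\colon F_X\to Z'\]
whose fibers have dimension $1$ and are connected over $Z^3\cap Z'$. In particular, $\cF\to S$ is dominant. By generic smoothness, $F_X$ is smooth of pure dimension $7$.

Each connected component of $F_X$ has a closed $6$-dimensional image under $p$, so it surjects onto $Z'$ and meets every fiber. By Lemma \ref{lem-corank}(2), the threefold $Z^3$ meets $Z'$, so some fiber is connected. Hence $F_X$ is connected, and therefore irreducible.

Now put $Z^\circ:=Z'\setminus Z^3$. Over this smooth variety, $q_U$ has constant rank $4$ and defines a family of smooth quadric surfaces in $\PP(W_U/\ker q_U)$. Its relative variety of lines is $p^{-1}(Z^\circ)$. So the Stein factorization
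\[p^{-1}(Z^\circ)\to\widehat{Z}\to Z^\circ\]
consists of a smooth $\PP^1$-fibration and an \'etale double cover. The variety $\widehat{Z}$ is connected, because $F_X$ is irreducible.

On the other hand, the complement of $f^{-1}(Z^\circ)$ in the simply connected manifold $\wt{C}_X$ has codimension at least $3$, by Theorem \ref{thm-ikkr} and Lemma \ref{lem-corank}(2). Thus $f^{-1}(Z^\circ)$ is simply connected, and the \'etale double cover $f^{-1}(Z^\circ)\to Z^\circ$ is the universal cover. It is then the only connected \'etale double cover of $Z^\circ$, so $\widehat{Z}\cong f^{-1}(Z^\circ)$ over $Z^\circ$.
\end{proof}

\subsection{The MRC quotient of the Hilbert scheme}

\begin{proposition}\label{prop-birational}
Let $X$ be a general GM fourfold. Then $\Hilb^{3t+1}_X$ is smooth, irreducible and birational to $F_X$.
\end{proposition}

\begin{proof}
Consider the incidence scheme
\[\cI:=\{\,([C],s)\in\cH\times S\;:\;C\subset X_s\,\}.\]
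By Lemma \ref{lem-no-plane}, its fiber over a general $s$ is the whole scheme $\Hilb^{3t+1}_X$. By Lemma \ref{lem-acm}, the restriction maps
\[S\to H^0(\oh_C(1))\oplus H^0(\oh_C(2))\cong\CC^4\oplus\CC^7\]
form a surjection of vector bundles on $\cH$, and $\cI$ is its kernel. So Proposition \ref{prop-orbit} shows that $\cI$ is smooth and irreducible, with
\[\dim\cI=18+\dim S-11=\dim S+7=\dim\cF .\]

Let $\cI^\circ\subset\cI$ be the dense open subset lying over $\cH^\circ$. For $([C],s)\in\cI^\circ$, write $\langle C\rangle=\PP(P)$ and put
\[U:=\ker\big(V_6\to H^0(I_{C/\PP(P)}(2)),\ v\mapsto q_v|_P\big).\]
By Lemma \ref{lem-net}, this map has rank $3$ and is already surjective on $V_5$. Hence $\dim U=3$ and $U\not\subset V_5$, and the same lemma gives $P\subset E_U$. Also $\omega|_P=0$, since $\omega$ vanishes on $C$. We obtain a morphism over $S$
\[\cI^\circ\to\cF,\qquad([C],s)\mapsto(U,P,s).\]
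It is injective, because $C=\PP(P)\cap G$. An injective morphism between irreducible complex varieties of the same dimension is birational. So $\cI$ and $\cF$ have a common dense open subset $\Omega$ over $S$.

In particular, $\cI\to S$ is dominant, and its general fiber $\Hilb^{3t+1}_X$ is smooth of pure dimension $7$. The complements of $\Omega$ in $\cI$ and in $\cF$ have dimension at most $\dim S+6$, so their fibers over a general $s$ have dimension at most $6$. The fiber $\Omega_s$ is therefore dense in both $\Hilb^{3t+1}_X$ and $F_X$. The latter is irreducible by Proposition \ref{prop-rulings}, and the result follows.
\end{proof}

We recall the standard properties of the MRC fibration \cite[Section IV.5]{Kol96}. For smooth projective varieties, it is birationally invariant and restricts to a proper morphism between dense open subsets. A fibration with rationally connected general fibers over a base that is not uniruled is the MRC fibration, since it contracts every rational curve through a very general point.

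\begin{theorem}\label{thm-main}
Let $X$ be a general GM fourfold. Then $\Hilb^{3t+1}_X$ is a smooth irreducible sevenfold, and its MRC fibration is a map
\[\varphi\colon\Hilb^{3t+1}_X\dashrightarrow\wt{C}_X\]
with general fiber $\PP^1$. For a general cubic $C$, the point $f(\varphi([C]))\in\Gr(3,V_6)$ is the space of quadrics in $\PP(W)$ containing $X\cup\langle C\rangle$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop-rulings} and \ref{prop-birational}, $\Hilb^{3t+1}_X$ is a smooth irreducible projective sevenfold, birational to a $\PP^1$-fibration over a dense open subset of $\wt{C}_X$. This defines $\varphi$, and the description of $f\circ\varphi$ holds by construction. The canonical bundle of $\wt{C}_X$ is trivial, so $\wt{C}_X$ is not uniruled and $\varphi$ is the MRC fibration. Its general fiber is a smooth projective curve birational to $\PP^1$, hence isomorphic to $\PP^1$.
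\end{proof}

\end{document}
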